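\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aa}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Geometric bitransitions between Calabi--Yau threefolds and Hankel minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Kapustka's result that Kustin--Miller unprojections join many families of Calabi--Yau threefolds of Picard number one, Borcea's among them, to the web of complete intersections. One Bertini argument produces all the transitions. The two hardest projections between Mukai varieties reduce to identities between minors of Hankel matrices. We also recover the two weighted Pfaffian examples and their invariants. No computer calculation is used.
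\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. By a Calabi--Yau threefold we mean a smooth projective threefold $X$ with $K_X=0$ and $h^1(\OO_X)=h^2(\OO_X)=0$. A geometric transition passes from one such threefold to another by a birational contraction followed by a smoothing. According to the web conjecture (see \cite{Gr}), any two are joined by a chain of transitions. A threefold of Picard number one has no nontrivial birational contraction, so the shortest possible link between two of them is a \emph{bitransition}: a pair of transitions starting from a common Calabi--Yau threefold $Z$.

In \cite{K}, M.~Kapustka obtained many bitransitions by unprojecting del Pezzo surfaces. In particular he reached Borcea's families through the cascade
\begin{equation}\label{cascade}
\begin{gathered}
X_{2,6}\subset\PP(1^5,3),\quad X_{2,4},\quad X_{2,2,3},\quad X_{2,2,2,2},\quad X_{1,2,2}\subset G(2,5),\\
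X_{1^6,2}\subset S_{10},\quad X_{1^4,2}\subset G(2,6),\quad X_{1,1,2}\subset LG(3,6),\quad X_{1,2}\subset G_2,
\end{gathered}
\end{equation}
where subscripts are degrees of equations. The main result of \cite{K} is presented there through tables and examples. We collect it in one statement, which includes every row of those tables.

\begin{thm}\label{main}
\emph{(i)} Let $(\X,\Y)$ be two consecutive families in \eqref{cascade}, or a pair from Table~\ref{t1}, Table~\ref{t2} or Subsection~\ref{TJ}. Their general members are Calabi--Yau threefolds, and they are joined by a bitransition
\[
\X\ni X_0\xleftarrow{\ \pi\ }Z\xrightarrow{\ \sigma\ }Y_0\in\Y .
\]
Here $\pi$ is a small resolution of nodes, $\sigma$ contracts a smooth del Pezzo surface $D$ to a point, and $\sigma\pi^{-1}$ is the Kustin--Miller unprojection of $D\subset X_0$. In \eqref{cascade} the degree of $D$ is always $4$. All these families are connected to the quintic.

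\emph{(ii)} The Pfaffian threefolds $P_{10}\subset\PP(1^6,2)$ and $P_7\subset\PP(1^5,2^2)$ of Table~\ref{t2} have Picard number one. Their invariants $(H^3,h^0(H),c_2\cdot H,\chi)$ are $(10,6,52,-116)$ and $(7,5,46,-120)$.
\end{thm}

The difficulty lies in the last four steps of \eqref{cascade}. In \cite{K} they are deduced from theorems on projections of nodal sections of Mukai varieties. Iliev and Ranestad \cite{IR} proved the theorem for $LG(3,6)$ by constructing a rank two bundle. All four cases are proved in \cite{K2}: three by comparing representations and equations, and $G_2$ by guessing an isomorphism between the two systems of equations. Related projections of nodal Fano threefolds are studied in \cite{KP}. For (ii), \cite{K} uses Macaulay~2, while Kanazawa \cite{Kan} uses Bertini's theorem and a resolution of the square of the Pfaffian ideal.

Our aim is a direct proof that uses none of these results. We look at each projection on the affine cell \emph{opposite} to its centre, where it just omits one polynomial from a list. For a well chosen tangent hyperplane, the remaining polynomials visibly parametrize a linear section of the next variety. For $LG(3,6)$ and $G_2$ they are the minors of one $3\times3$ Hankel matrix. B\'ezout's inequality then excludes further components, so no ideals have to be compared. We also construct $Z$ first, inside a $\PP^1$-bundle. Its smoothness and the nodality of $X_0$ then follow in all cases at once.

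Several ingredients are borrowed. Pulling back a fixed variety by general forms is the key variety method (see \cite{CR}). In codimension two our $Z$ is the determinantal splitting of \cite{CDLS}. The unprojection formats of Section~\ref{classical}, and the relation between projection and unprojection, come from \cite{PR,K}. The elimination for $S_{10}$ is that of \cite{K2}. The relation between $2\times2$ Hankel minors is classical, and our chart on $G_2$ is a form of the parametrization of adjoint varieties in \cite{LM}. We treat only one hyperplane section of each Mukai variety, which is all that Theorem~\ref{main} needs. We do not discuss the supplementary remarks of \cite{K} on linkage and on primitivity of contractions.

\section{Preliminaries}

Let $\PP=\PP(w)$ be a weighted projective space with affine cone $\Aa$, and let $\PP^\circ$ be the open set over which $\CC^*$ acts freely. Let $V$ be a vector space whose coordinates have positive weights, and let $f\colon\Aa\to V$ be given by forms of the corresponding degrees. For an equivariant morphism $S\to V$ put
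\[
S_f=\bigl(S\times_V(\Aa\setminus0)\bigr)/\CC^* .
\]

Let $K\subset V$ be an invariant Gorenstein subscheme of codimension $c$. The components of $f^{-1}(K)$ have codimension at most $c$. When they all have codimension $c$, a free resolution of $K$ pulls back to one of $f^{-1}(K)$ \cite[Theorem 3.5]{BV}. The corresponding $K_f$ therefore form a flat family of projectively Gorenstein schemes over an open subset of the space of maps $f$. We call it the \emph{family of type $K$}. Three-dimensional members are connected and have $h^1(\OO)=h^2(\OO)=0$.

If $K_f\subset\PP^\circ$, its dualizing sheaf is $\OO(\kappa-\sum w_i)$, where $-\kappa$ is the last twist of the resolution. The number $\kappa$ is additive in products. It equals $d$ for one equation of degree $d$, and $N-i$ for the cone over a homogeneous variety in $\PP^{N-1}$ with canonical sheaf $\OO(-i)$.

All our examples satisfy the following condition, which we assume from now on.
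\begin{itemize}
\item[$(*)$] Either the weights $w_i>1$ are all equal, or they take two values $k,l$. In the second case every weight of $V$ other than $1$ lies in $\mathbb Z_{\ge0}k+\mathbb Z_{\ge0}l$, and $V$ has no more coordinates of weight one than $\Aa$.
\end{itemize}

\begin{lemm}\label{bertini}
Put $m=\dim S-\dim V+\dim\PP$. Suppose that $S$ is smooth of pure dimension outside an invariant closed subset of dimension less than $\dim S-m$. For general $f$, the part of $S_f$ over $\PP^\circ$ is empty or smooth of pure dimension $m$.
\end{lemm}
\begin{proof}
We claim that $(x,f)\mapsto f(x)$ is a submersion for $x$ over $\PP^\circ$ and $f$ in a dense open set. If $x$ has a nonzero coordinate of weight one, it suffices to vary $f$. Otherwise we are in the second case of $(*)$, and $x$ has nonzero coordinates of both weights $k$ and $l$. Varying $f$ then moves the components of weight greater than one freely. Varying $x$ moves those of weight one, which we may assume to be independent linear forms.

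Pull $S$ back by this submersion, divide by $\CC^*$, and project to the space of maps $f$. The preimage of the bad subset is too small to dominate, and generic smoothness applies to the rest.
\end{proof}

Now let $s$ be a new coordinate of weight one. Consider a variety $W\subset\Aa^1\times V$ whose ideal is generated by homogeneous polynomials
\[
sq_i-a_i,\qquad q_i,a_i\in\CC[V],
\]
where $q_i=0$ is allowed. Let $\widetilde W$ be its closure in $\PP^1\times V$, with coordinates $(s:e)$ on $\PP^1$. Let $\overline W\subset V$ be the image of $\widetilde W$, and define two subschemes of $V$ by
\[
\Delta=\widetilde W\cap\{e=0\},\qquad \Gamma=\{q_i=a_i=0\text{ for all }i\}.
\]
The fibres of $\widetilde W\to\overline W$ over $\Gamma$ are whole lines. The equations $sq_i=ea_i$ show that all other fibres are reduced points. Hence this proper map is an isomorphism over $\overline W\setminus\Gamma$.

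\begin{defi}
We call $W$ a \emph{model} if
\begin{enumerate}
\item $W$, $\overline W$ and $\Delta$ are Gorenstein;
\item $W$ is smooth in codimension three and $\Delta$ is smooth in codimension two;
\item $\Gamma$ has dimension $\dim W-3$ and is smooth outside a subset of smaller dimension.
\end{enumerate}
\end{defi}

\begin{prop}\label{engine}
Let $W$ be a model with $\operatorname{codim}\overline W=\dim\PP-3$. For general $f$ put
\[
X_0=\overline W_f,\qquad D=\Delta_f,\qquad Z=\widetilde W_f,\qquad Y_0=W_{\mathrm{id}\times f}\subset\PP(1,w).
\]
Suppose that $X_0\subset\PP^\circ$ and $\kappa(\overline W)=\sum w_i$. Suppose also that $X_0$ and $Y_0$ belong to families $\X$ and $\Y$ whose types are smooth in codimension three. Then the general members of $\X$ and $\Y$ are Calabi--Yau threefolds, and $Z$ gives a bitransition between them with the properties in Theorem~\ref{main}(i). Moreover $H_Y^3=H_X^3+K_D^2$.
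\end{prop}
\begin{proof}
Let $P=(1:0:\dots:0)\in Y_0$. Apply Lemma~\ref{bertini} to $W\to V$, to $\Delta$ and to $\Gamma$. It shows that $Z\setminus D=Y_0\setminus\{P\}$ is a smooth threefold, that $D$ is a smooth surface, and that $\Gamma_f$ is finite and reduced. Now $Z$ has dimension at least three everywhere, and $D$ is cut out of it by the single equation $e=0$. So $Z$ is smooth along $D$ too. The threefold $Y_0$ is connected and Gorenstein with at most one singular point. Hence it is normal, and $Z$ is irreducible.

The projective morphism $\pi\colon Z\to X_0$ contracts one line $\ell$ over each point of $\Gamma_f$ and is an isomorphism elsewhere. Thus $X_0$ is a normal Gorenstein threefold with trivial dualizing sheaf, and $K_Z=0$. The normal bundle of $\ell$ in the ambient $\PP^1$-bundle over $\PP^\circ$ is trivial. A section of $N_{\ell/Z}$ is therefore a tangent vector $\xi$ to $\PP^\circ$, and it satisfies
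\[
s\,d(q_i\circ f)(\xi)=e\,d(a_i\circ f)(\xi)\quad\text{for all }i\text{ and all }(s:e).
\]
So $\xi$ is tangent to $\Gamma_f$, and hence zero. As $\deg N_{\ell/Z}=-2$, we get $N_{\ell/Z}=\OO(-1)^2$, and $\pi(\ell)$ is a node. Nodes are rational singularities, so $h^1(\OO_Z)=h^2(\OO_Z)=0$.

The formula $\sigma((s:e),x)=(s:e^{w_0}x_0:e^{w_1}x_1:\dots)$ defines a morphism $Z\to Y_0$. It contracts $D$ to $P$ and is an isomorphism elsewhere, so $\omega_{Y_0}$ is trivial. Put $H=\pi^*\OO(1)$. Then $\sigma^*\OO(1)=H+D$ is trivial on $D$. Hence $K_D=D|_D=-H|_D$, so $D$ is del Pezzo, and $(H+D)^3=H^3+K_D^2$.

Let $R$ be the homogeneous coordinate ring of $X_0$ and $I$ the ideal of $D$. Gorenstein duality gives the exact sequence
\[
0\to R\to\Hom(I,R)\to(R/I)(-1)\to0.
\]
By definition \cite{PR}, the unprojection is the graph of an element of degree one of $\Hom(I,R)$ that maps to a generator of the last module, that is, of one not lying in $R$. Since $R$ is normal and the polar divisor of $s/e$ is exactly $D$, the section $s/e$ is such an element. Its graph has closure $Y_0$.

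Finally, $X_0\subset\PP^\circ$ implies $Y_0\subset\PP(1,w)^\circ$, and these inclusions persist for general members of $\X$ and $\Y$. Those members are smooth by Lemma~\ref{bertini}. Their resolutions have the same twists as those of $X_0$ and $Y_0$, so they are Calabi--Yau threefolds.
\end{proof}

Homogeneous varieties supply models. Write $M_7,\dots,M_{10}$ for the Mukai varieties
\[
S_{10}\subset\PP^{15},\qquad G(2,6)\subset\PP^{14},\qquad LG(3,6)\subset\PP^{13},\qquad G_2\subset\PP^{13}.
\]
Their dimensions are $10,8,6,5$, and $M_g$ has degree $2g-2$ and index $\dim M_g-2$ \cite{Mu}. Like $G(2,5)$ and the Segre varieties $\PP^2\times\PP^2$ and $(\PP^1)^3$, they are projectively Gorenstein and their ideals are generated by quadrics.

\begin{lemm}\label{bezout}
Let $p\in F\subset M$ be one of the following:
\begin{itemize}
\item $F=M$ is $\PP^2\times\PP^2$ or $(\PP^1)^3$;
\item $F$ is a hyperplane section of $M=M_g$ that is smooth in codimension three, and its local equation at $p$ begins with a quadratic form of rank at least four.
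\end{itemize}
Let $\overline F\subset\Lambda$ be the projection of $F$ from $p$, where $\Lambda$ is the target projective space. Let $M'\subset\PP^N$ be projectively Gorenstein of degree $\deg F-\operatorname{mult}_pF$. Suppose that, for some linear embedding $\Lambda\subset\PP^N$, the variety $\overline F$ is a component of $M'\cap\Lambda$ of the expected dimension. Then $\overline F=M'\cap\Lambda$ as schemes, and the cone $W$ over $F$ is a model.
\end{lemm}
\begin{proof}
Take $p$ as the coordinate point of $s$. The quadrics defining $F$ vanish at $p$, so they have the form $sq_i-a_i$. The scheme $\Gamma$ is a cone over the scheme of lines through $p$ in $F$. This is also the scheme of lines through $p$ in $M$, because the hyperplane contains the tangent space at $p$. Lines in $M$ have globally generated normal bundles, and $M$ has index $\dim F-1$. So this scheme is smooth of dimension $\dim F-3$, which proves (3).

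On the chart $s=1$, the variety $\widetilde W$ is the closure of $\{(e,v):e\ne0,\ (1,ev)\in W\}$. Hence $\Delta$ is the tangent cone of $F$ at $p$. It is a linear space or a quadric of rank at least four, and (2) follows.

The projection is birational, so $\deg\overline F=\deg M'$. By B\'ezout's inequality \cite[Example 12.3.1]{F}, the degrees of all irreducible components of $M'\cap\Lambda$, whatever their dimensions, add up to at most $\deg M'$. Thus $\overline F$ is the only component. The intersection is then proper, hence projectively Gorenstein of degree $\deg\overline F$, hence reduced. This gives (1).
\end{proof}

\section{Classical unprojections}\label{classical}

Each construction takes place in a variety $T\subset\PP$. It is given by general equations of listed degrees, or, when marked $G$, by the Pfaffians of a general skew $5\times5$ matrix of linear forms. To impose these equations we multiply the model by the origin of a graded vector space, or by the cone over $G(2,5)$. The product is again a model. In the family $\Y$ the equations of $T$ may involve $s$. In every case below, $(*)$ and the equality $\kappa=\sum w_i$ can be read off the listed degrees.

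\subsection{Codimension 2}
Give $q_1,q_2,a_1,a_2$ the weights $d_1,d_2,d_1+1,d_2+1$, and put
\[
W=\{sq_1=a_1,\ sq_2=a_2\}\simeq\Aa^3.
\]
Then $\overline W=\{q_1a_2=q_2a_1\}$, $\Delta=\{q_1=q_2=0\}$, and $\Gamma$ is the origin. So $W$ is a model. Besides the equations of $T$, the family $\X$ has one equation of degree $d_1+d_2+1$, and $\Y$ has two, of degrees $d_1+1$ and $d_2+1$. In naming a family we cancel an equation against a variable of the same weight.

\begin{table}[ht]
\caption{Codimension 2}\label{t1}
$\begin{array}{c|c|c|c|l|l}
w&T&d_1,d_2&K_D^2&\X&\Y\\ \hline\hline
1^2,2^2,3^2&6&2,3&1&X_{6,6}&X_{4,6}\\
1^3,2^2,3&6&1,2&1&X_{4,6}&X_6\\
1^4,2,3&6&1,1&1&X_6&X_{2,6}\\
1^3,2^2,3&4&2,3&2&X_{4,6}&X_{4,4}\\
1^4,2^2&4&1,2&2&X_{4,4}&X_{3,4}\\
1^5,2&4&1,1&2&X_{3,4}&X_{2,4}\\
1^3,2,5&-&4,5&2&X_{10}&X_6\\
1^4,2&-&2,3&3&X_6&X_{3,4}\\
1^5,2&3&1,2&3&X_{3,4}&X_{3,3}\\
1^6&3&1,1&3&X_{3,3}&X_{2,2,3}\\
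1^4,4&-&3,4&3&X_8&X_5\\
1^5&-&1,3&3&X_5&X_{2,4}\\
1^5&-&2,2&4&X_5&X_{3,3}\\
1^5,3&2&2,3&4&X_{2,6}&X_{2,4}\\
1^6&2&1,2&4&X_{2,4}&X_{2,2,3}\\
1^7&2,2&1,1&4&X_{2,2,3}&X_{2,2,2,2}\\
1^7,2&G&1,2&5&G\cap X_4&G\cap X_3\\
1^8&G&1,1&5&G\cap X_3&G\cap X_{2,2}
\end{array}$
\end{table}

It remains to see that $X_0\subset\PP^\circ$. The complement of $\PP^\circ$ consists of strata $\PP(k^r)$ with $k>1$ and $r\le2$. An equation of $T$ of degree divisible by $k$ restricts to a general form on such a stratum. The equation $q_1a_2-q_2a_1$ can be made nonzero on any given finite subset of the stratum, provided that $k$ divides $d_i$ and $d_j+1$, where $\{i,j\}=\{1,2\}$. In every row and for every stratum, at least $r$ of these two equations are available. So Proposition~\ref{engine} applies.

\subsection{Codimension 3}
Let $r=1$ or $2$, let $a,b\in\CC^{2r+1}$ and $B\in\bigwedge^2\CC^{2r+1}$. With two further basis vectors $\epsilon_1,\epsilon_2$, put
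\[
N=s\,\epsilon_1\wedge\epsilon_2+\epsilon_1\wedge a+\epsilon_2\wedge b+B,\qquad W=\{N^{r+1}=0\}.
\]
This is the generic Pfaffian variety of codimension three. It is Gorenstein, and its singular locus has codimension seven. Its equations are
\[
a\wedge B^r=b\wedge B^r=0,\qquad sB^r=r\,a\wedge b\wedge B^{r-1}.
\]
The first two define an integral complete intersection: it is a vector bundle over $\{B^r\ne0\}$, and $\{B^r=0\}$ has codimension three. This is $\overline W$. On the chart $s=1$, the variety $\widetilde W$ is $\{(B-e\,a\wedge b)^r=0\}$. So $\Delta=\{B^r=0\}$, which is a linear space or the product of one with the cone over $G(2,5)$.

Where $B$ has rank $2r-2$, the equations of $\Gamma$ in $\Delta$ say that $a$ and $b$ are dependent in the three-dimensional cokernel of $B$. This is a reduced condition of codimension two. Smaller rank occurs only for $r=2$, in codimension seven. Thus $W$ is a model.

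For $r=1$, give the entries $q_i$ of $B$ the weights $d_i$, and choose the weights of $a$ and $b$ so that the equations $\sum a_iq_i$ and $\sum b_iq_i$ of $\overline W$ have degrees $e_1$ and $e_2$. For $r=2$, all weights are one. Besides the equations of $T$, the family $\X$ has two equations of degrees $e_1,e_2$, and $\Y$ has the Pfaffians of a matrix with the degrees of $N$. We write $P_n$ for a Pfaffian threefold of degree $n$.

\begin{table}[ht]
\caption{Codimension 3}\label{t2}
$\begin{array}{c|c|c|c|c|l|l}
w&T&d_1,d_2,d_3&e_1,e_2&K_D^2&\X&\Y\\ \hline\hline
1^6,2&4&1,1,1&2,2&2&X_{2,4}&G\cap X_4\\
1^7&3&1,1,1&2,2&3&X_{2,2,3}&G\cap X_3\\
1^8&2,2&1,1,1&2,2&4&X_{2,2,2,2}&G\cap X_{2,2}\\
1^9&G&1,1,1&2,2&5&G\cap X_{2,2}&G\cap G\\
1^6&-&1,2,2&3,3&4&X_{3,3}&P_{13}\\
1^5,2&-&2,2,2&3,4&4&X_{3,4}&P_{10}\\
1^4,2^2&-&2,2,3&4,4&3&X_{4,4}&P_7\\
1^6&-&(r=2)&3,3&5&X_{3,3}&P_{14}
\end{array}$
\end{table}

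In the first and sixth rows the quartic misses the point $\PP(2)$. In the seventh, the two quartics restrict to two general binary quadratic forms on $\PP(2,2)$. So $X_0\subset\PP^\circ$, and Proposition~\ref{engine} applies to every row. In particular $P_{10}$ and $P_7$ are Calabi--Yau threefolds.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We use the quasi-projective Lefschetz theorem \cite[Part II, \S1.2]{GM}: if $U\subset\PP^N$ is smooth, connected and locally closed, the inclusion of a general hyperplane section induces isomorphisms on $\pi_i$ for $i<\dim U-1$.

Let $Y$ be $P_{10}$ or $P_7$. Its matrix has entries of degrees $1^4,2^6$ or $1^3,2^6,3$. Take the linear entries as coordinates; two coordinates of weight one remain unused. Replace the other entries $f_j$ by new variables $m_j$ of the same weights. In the enlarged affine space, let $\widehat U$ be the locus where the matrix has rank two and some coordinate of weight one is nonzero.

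The punctured cone over $G(2,5)$ is $2$-connected, and $\widehat U$ is obtained from its product with an affine space by deleting a subset of complex codimension at least two. So $\widehat U$ is $2$-connected. Hence the free quotient $U=\widehat U/\CC^*$ is simply connected, with $H^2(U,\mathbb Z)=\mathbb ZH$.

The threefold $Y$ lies in the free locus, and its matrix vanishes nowhere, by Lemma~\ref{bertini}. So $Y$ is cut out of $U$ by the equations $m_j=f_j$. Elimination brings a general system of equations of these degrees to this shape. Cubics embed $U$. After we cut by the cubic, if there is one, only variables of weights one and two remain, and quadrics give an embedding. The Lefschetz theorem therefore applies at each step, and $\operatorname{Pic}Y=H^2(Y,\mathbb Z)=\mathbb ZH$.

Proposition~\ref{engine} gives $H^3=6+4$ and $4+3$. Counting variables of weight one gives $h^0(H)=6$ and $5$. Riemann--Roch gives $c_2\cdot H=12h^0(H)-2H^3=52$ and $46$.

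The nodes of $X_0$ are the points of $D$ where $a\wedge b=0$. By the Porteous formula their number is $\delta=4(1+2+4)=28$ or $\delta=3(4+2+2)=24$. Near $P$, the equations $B=a\wedge b$ of $Y_0$ perturb those of the cone over $D$ by terms of higher weight. This cone is an intersection of two quadrics in $\CC^5$ or a cubic in $\CC^4$, so the Milnor number is $\mu=9$ or $16$. The standard values $\chi(X_{3,4})=-156$ and $\chi(X_{4,4})=-144$, with $\chi(D)=8$ and $9$, give
\[
\chi(Y)=\chi(X)+2\delta-\chi(D)+1-\mu=-116\quad\text{and}\quad-120.\qedhere
\]
\end{proof}

\begin{rem}
It follows that $h^{1,2}=59$ and $61$, as in \cite{Kan}. The values $60$ and $62$ printed in \cite{K} do not match the Euler characteristics given there. The proof also shows that both threefolds are simply connected.
\end{rem}

\subsection{Tom and Jerry}\label{TJ}
Parametrize $\PP^2\times\PP^2$ by $1,x_i,y_j,x_iy_j$, and $(\PP^1)^3$ by the squarefree monomials in $x,y,z$. Projection from the coordinate point of $x_2y_2$, or of $xyz$, omits that monomial. Up to sign, what remains is $1$ together with the entries and the $2\times2$ minors of
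\[
\begin{pmatrix}x_1&0&x_2\\0&y_1&y_2\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}x&0&z\\0&y&z\end{pmatrix}.
\]
These parametrize linear sections of codimension two and three of the standard cell of $G(2,5)$. Both Segre varieties have degree $6$ and $G(2,5)$ has degree $5$, so Lemma~\ref{bezout} gives two models.

Apply Proposition~\ref{engine} to each, with $T$ of type $(2,2)$ in $\PP^8$ or of type $G$ in $\PP^9$. We obtain four bitransitions. The family $\X$ is $G\cap X_{2,2}$ or $G\cap G$, and $D$ is a linear section of $T$ of codimension four. The family $\Y$ consists of intersections of a cone over the Segre variety with a variety of type $T$.

\section{Complete intersections in homogeneous spaces}

The first four steps of \eqref{cascade} appear in Tables~\ref{t1} and~\ref{t2}. The remaining four come from the next proposition, a special case of results of \cite{IR,K2} for which we give a direct proof.

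\begin{prop}\label{mukai}
For $7\le g\le10$ there is a hyperplane section $F$ of $M_g$ that satisfies the hypotheses of Lemma~\ref{bezout}. For $g\ge8$ we have $M'=M_{g-1}$. For $g=7$, the scheme $M'$ is a quadric section of a cone over $G(2,5)$.
\end{prop}

For the two hardest cases we need the Hankel matrices
\[
\mathsf H_2=\begin{pmatrix}a&b&c&d\\b&c&d&u\end{pmatrix},\qquad
\mathsf H_3=\begin{pmatrix}a&b&c\\b&c&d\\c&d&u\end{pmatrix}.
\]
Put $\alpha=ac-b^2$, $\beta=ad-bc$ and $\gamma=bd-c^2$.

\begin{lemm}\label{hankel}
The $2\times2$ minors of $\mathsf H_2$ and of $\mathsf H_3$ span the same space, and $\det\mathsf H_3=c\gamma-d\beta+u\alpha$.
\end{lemm}
\begin{proof}
Both lists of minors contain $\alpha$, $\beta$, $\gamma$, $bu-cd$ and $cu-d^2$. The remaining minors are $au-bd$ and $au-c^2$, which differ by $\gamma$. For the determinant, expand along the last column.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mukai}]
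\emph{Genus 7.} The spinor variety has coordinates $(s,N,v)$, with $N$ a skew $5\times5$ matrix and $v\in\CC^5$. Its equations are $sv=\Pf(N)$ and $Nv=0$, where $\Pf(N)$ is the vector of signed Pfaffians. Take $p=(1,0,0)$ and $F=\{v_5=0\}$. Write
$N=\left(\begin{smallmatrix}B&y\\-y^t&0\end{smallmatrix}\right)$ and $v=(v',0)$. On $\overline F$ we have
\[
\pf B=0,\qquad Bv'=0,\qquad y^tv'=0 .
\]
The first five equations say that $*B+v'\wedge e_5$ is decomposable, so they define a cone over $G(2,5)$ in $\PP^{13}$. The last cuts out a ninefold $M'$ of degree $10$, which contains the ninefold $\overline F$.

The local equation at $p$ is $\pf B$, of rank six. At a singular point of $F$, the form $v_5$ has zero derivative along every infinitesimal automorphism of the cone over $S_{10}$. The action of $\mathfrak{sl}_5$ gives $v=0$. Along the translations of the chart $s=1$, the derivatives of $v_5$ are the partial derivatives of $\pf B$, so $B=0$. Hence the singular locus lies in a $\PP^4$.

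\medskip
\emph{Genus 8.} Take $F=\{p_{13}+p_{24}=0\}\subset G(2,6)$. The two-form $\omega$ defining $F$ has rank four, so the only singular point is its kernel $p=\langle e_5,e_6\rangle$. At the plane $\langle e_5+v,e_6+v'\rangle$ the local equation is $\omega(v,v')$, of rank eight. On the cell $p_{12}=1$, the coordinates of $F$ are $1$ and the entries and $2\times2$ minors of the first matrix below:
\[
\begin{pmatrix}a&b&x&y\\b&c&z&t\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&a&b&x\\&0&b&c&z\\&&0&0&y\\&&&0&t\\&&&&0\end{pmatrix}.
\]
The projection omits $xt-yz$. The other five minors,
\[
ac-b^2,\quad az-bx,\quad bz-cx,\quad at-by,\quad bt-cy,
\]
are up to sign the Pfaffians of the skew matrix $N$. So $\overline F$ is the closure of the section $n_{12}=n_{34}=n_{14}-n_{23}=0$ of the cell $(1,N,\Pf(N))$ of $S_{10}$.

\medskip
\emph{Genus 9.} The variety $LG(3,6)$ has coordinates $(z,B,A,s)$, with $A$ and $B$ symmetric $3\times3$ matrices. Writing $\#$ for the adjugate, two opposite cells are
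\[
(1,B,B^\#,\det B)\qquad\text{and}\qquad(\det A,A^\#,A,1).
\]
Take $p=(0,0,0,1)$ and $F=\{b_{13}=b_{22}\}$. On the first cell this equation says that $B=\mathsf H_3$, and the projection omits $\det B$. By Lemma~\ref{hankel}, $\overline F$ is parametrized by $1$ and the entries and $2\times2$ minors of $\mathsf H_2$. This is a linear section of codimension three of the standard cell of $G(2,6)$.

The local equation at $p$ is
\[
Q(A)=a_{12}a_{23}-a_{13}a_{22}-a_{11}a_{33}+a_{13}^2,
\]
of rank six. We bound the singular locus as in genus $7$. Write $b_{13}-b_{22}=\tr(CB)$, where $C$ is symmetric and invertible. Its derivative along $\xi\in\mathfrak{gl}_3$ is $2\tr(\xi BC)$. Its derivatives along the translations of the second cell are the partial derivatives of $Q(A)$. So the singular locus of the fivefold $F$ lies on the line $A=B=0$.

\medskip
\emph{Genus 10.} The variety $G_2\subset G(2,7)$ is the smooth scheme of planes $\langle v,v'\rangle$ with $\varphi(v,v',\cdot)=0$, for a three-form $\varphi$ in the open orbit. We take
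\[
\varphi=x_{137}-x_{256}+x_4\wedge(x_{16}-x_{27}-x_{35}),
\]
which is the usual normal form up to numbering and scaling. The equations of $G_2$ in $G(2,7)$ are then
\begin{equation}\label{g2}
\begin{gathered}
p_{24}=-p_{13},\quad p_{25}=-p_{14},\quad p_{26}=-p_{34},\quad p_{17}=p_{45},\quad p_{27}=p_{16}-p_{35},\\
p_{37}=p_{46},\quad p_{47}=p_{56}.
\end{gathered}
\end{equation}
Solving the first five, we find that the five-dimensional cell $p_{12}=1$ of $G_2$ consists of the row spaces of
\[
\begin{pmatrix}1&0&a&b&c&\alpha&\beta-u\\0&1&b&c&d&u&\gamma\end{pmatrix}.
\]
Write $e_{ij}=e_i\wedge e_j$. Take $p=e_{67}$ and $F=\{h=0\}$, where $h=p_{15}-p_{34}$. On the cell this equation reads $d=\alpha$, so columns $3$ to $6$ become $\mathsf H_2$.

Discard the left-hand sides of \eqref{g2}, which are redundant, and $p_{67}$, which the projection omits. Up to sign, the remaining coordinates are $1,a,b,c,d,u$, the six minors of $\mathsf H_2$, and
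\[
p_{57}=c\gamma-d\beta+ud=\det\mathsf H_3 .
\]
By Lemma~\ref{hankel}, $\overline F$ is the closure of the section
\[
b_{13}=b_{22},\qquad b_{23}=(B^\#)_{33}
\]
of the cell $(1,B,B^\#,\det B)$ of $LG(3,6)$. This is a linear section of codimension two.

It remains to find the singularities of $F$. The involution $x_1\leftrightarrow x_6$, $x_2\leftrightarrow x_7$, $x_3\leftrightarrow x_5$, $x_4\mapsto-x_4$ preserves $\varphi$. It moves $p$ to the origin of our cell and takes $h$ to $-(p_{36}+p_{45})$. So the local equation at $p$ is $au+bd-c^2-b\alpha$. Its quadratic part has rank five, and $p$ is a node.

The action of $\CC^*$ on $\CC^7$ with weights $(-2,-3,-1,0,1,2,3)$ preserves $F$, so each component of the singular locus contains a fixed point. The weights are distinct, and by \eqref{g2} the fixed points on $F$ are $e_{12}$, $e_{57}$, $e_{23}$, $e_{36}$ and $p$. The vector $e_{15}$ is tangent to $G_2$ at the first two, and $e_{26}-e_{34}$ is tangent at the next two. The form $h$ vanishes on neither vector, so $F$ is smooth at these four points. Hence the node $p$ is its only singular point.
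\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For $7\le g\le10$, Lemma~\ref{bezout} and Proposition~\ref{mukai} give a model. Apply Proposition~\ref{engine} to it, with $\PP=\PP^{g+1}$ and $T$ a quadric. Including $T$, the codimension is $g-2$ and $\kappa=g+2$, as required. The threefold $Y_0$ is a quadric section of a four-dimensional linear section of $M_g$. Since $\overline F=M'\cap\Lambda$, the threefold $X_0$ belongs to the preceding family of \eqref{cascade}. The surface $D$ is cut out of a $\PP^4$ by the quadratic tangent cone and by $T$, so it has degree four.

This completes the cascade. The rows of Table~\ref{t1} form a connected graph containing $X_5$, and all the other pairs are attached to it by the bitransitions above.
\end{proof}

\begin{thebibliography}{CDLS}
\bibitem[BV]{BV} W. Bruns, U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.
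\bibitem[CDLS]{CDLS} P. Candelas, A. M. Dale, C. A. L\"utken, R. Schimmrigk, \emph{Complete intersection Calabi--Yau manifolds}, Nuclear Phys. B 298 (1988).
\bibitem[CR]{CR} A. Corti, M. Reid, \emph{Weighted Grassmannians}, in: Algebraic Geometry, de Gruyter, 2002.
\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[Gr]{Gr} M. Gross, \emph{Deforming Calabi--Yau threefolds}, Math. Ann. 308 (1997).
\bibitem[IR]{IR} A. Iliev, K. Ranestad, \emph{Geometry of the Lagrangian Grassmannian $Sp(3)/U(3)$ with applications to Brill--Noether loci}, arXiv:math/0209169.
\bibitem[Kan]{Kan} A. Kanazawa, \emph{Pfaffian Calabi--Yau threefolds and mirror symmetry}, arXiv:1006.0223.
\bibitem[K]{K} M. Kapustka, \emph{Geometric transitions between Calabi--Yau threefolds related to Kustin--Miller unprojections}, arXiv:1005.5558.
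\bibitem[K2]{K2} M. Kapustka, \emph{Projections of Mukai varieties}, arXiv:1005.5557.
\bibitem[KP]{KP} A. Kuznetsov, Yu. Prokhorov, \emph{One-nodal Fano threefolds with Picard number one}, arXiv:2312.13782.
\bibitem[LM]{LM} J. M. Landsberg, L. Manivel, \emph{Construction and classification of complex simple Lie algebras via projective geometry}, Selecta Math. 8 (2002).
\bibitem[Mu]{Mu} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le10$}, in: Algebraic Geometry and Commutative Algebra, Vol. I, Kinokuniya, 1988.
\bibitem[PR]{PR} S. Papadakis, M. Reid, \emph{Kustin--Miller unprojection without complexes}, J. Algebraic Geom. 13 (2004); arXiv:math/0011094.
\end{thebibliography}
\end{document}
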